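\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\md}{\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{Asymptotic stability of the critical Lotka--Volterra front\\ using a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faye and Holzer showed that localized perturbations of the critical pulled front in the
Lotka--Volterra competition model decay like $t^{-3/2}$ in a weighted $L^\infty$ norm.
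We give a short proof of their theorem, under a weaker localization assumption, by trapping
the perturbation between one barrier and its negative. The barrier is assembled from the
derivative of the front and two solutions of the heat equation on a half-line. No spectral
theory, resolvent estimate or nonlinear iteration is needed.
\end{abstract}

\section{Introduction}

This paper concerns the Lotka--Volterra model for two competing species on the real line,
\begin{equation}\label{eq:main}
u_t=u_{xx}+u(1-u-av),\qquad v_t=\sigma v_{xx}+rv(1-bu-v).
\end{equation}
Our standing assumptions, which are those of \cite{FH}, are $r>0$ and
\begin{equation}\label{eq:par}
0<a<1<b,\qquad 0<\sigma<2,\qquad (ab-M)r\leq M(2-\sigma)(1-a),
\end{equation}
where $M:=\max\{1,2(1-a)\}$. Put $\gamma:=\sqrt{1-a}$. In this regime the stable state $(1,0)$
invades the unstable state $(0,1)$, and the slowest front travels at the linear spreading speed
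$2\gamma$; see \cite{Kanon,LLW,AO}. This \emph{critical pulled front} $(U,V)$ is a steady state of
\begin{equation}\label{eq:TW}
u_t=u_{xx}+2\gamma u_x+u(1-u-av),\qquad v_t=\sigma v_{xx}+2\gamma v_x+rv(1-bu-v),
\end{equation}
with limits $(1,0)$ at $-\infty$ and $(0,1)$ at $+\infty$. It is strictly monotone (see
\cite{Kanon} and \cite[Appendix~A]{GL}):
\begin{equation}\label{eq:mono}
0<U,V<1,\qquad U'<0<V'\qquad\text{on }\R.
\end{equation}

For faster fronts, an exponential weight opens a spectral gap \cite{Sattinger,LHF}. At the
critical speed no weight does, and the decay is algebraic. For the scalar Fisher--KPP equation,
Gallay \cite{Gallay} obtained the sharp rate $t^{-3/2}$ by renormalization. Faye and Holzer
recovered this rate by pointwise semigroup methods \cite{FHkpp} and then established it for
\eqref{eq:TW} in \cite{FH}. There they exclude eigenvalues, study the Evans function at the branch
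point, estimate the resolvent kernel, invert the Laplace transform and close a Duhamel argument.
Avery and Scheel \cite{AS} developed an alternative based on expansions of the resolvent in
weighted Sobolev spaces, and Avery \cite{Avery} carried such linear estimates over to systems.
These works, like the recent study \cite{IY} of a nonlocal equation, rest on an analysis of the
resolvent near the edge of the essential spectrum.

Our purpose is to show that for \eqref{eq:TW} the comparison principle is enough. To state the
result, fix a smooth weight $\omega>0$ with $\omega(x)=e^{-\gamma x}$ for $x\geq1$ and
$\omega(x)=e^{\delta x}$ for $x\leq-1$, where
\begin{equation}\label{eq:delta}
0<\delta<\min\left\{-\gamma+\sqrt{\gamma^2+1},\ \frac{-\gamma+\sqrt{\gamma^2+\sigma r(b-1)}}{\sigma}\right\}.
\end{equation}

\begin{thm}\label{thm:main}
Under \eqref{eq:par}, there are $C,\epsilon_0>0$ such that the following holds for
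$0<\epsilon\leq\epsilon_0$. Suppose that the initial datum $(U+\omega p_0,V+\omega q_0)$ takes its
values in $[0,1]^2$ and that
\begin{equation}\label{eq:small}
\|(p_0,q_0)\|_{L^\infty(\R)}+\int_0^\infty x\,|p_0(x)|\,\md x\leq\epsilon .
\end{equation}
Then the solution $(u,v)=(U+\omega p,V+\omega q)$ of \eqref{eq:TW} is global, and
\[
\left\|\frac{(p(t,\cdot),q(t,\cdot))}{1+|\cdot|}\right\|_{L^\infty(\R)}\leq\frac{C\epsilon}{(1+t)^{3/2}},\qquad t>0.
\]
\end{thm}

This contains \cite[Theorem 1]{FH}, in which the integral in \eqref{eq:small} is replaced by the
larger quantity $\|(1+|\cdot|)(p_0,q_0)\|_{L^1(\R)}$. The proof has four steps.
\begin{itemize}
\item In cooperative variables, minus the derivative of the front is a positive solution of the
linearized equation. We modify it into a \emph{strict} stationary supersolution $\Theta$, whose
first component is close to $(x-x_0)e^{-\gamma x}$ for large $x$.
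\item The function $t^{-3/2}\Theta$ fails to be a supersolution for large $t$ only because of this
linear part. We repair it by replacing $t^{-3/2}(x-x_0)$ with the dipole solution
$t^{-3/2}(x-x_0)e^{-(x-x_0)^2/4t}$ of the heat equation. This is where the exponent $3/2$ comes from.
\item We add a solution of the heat equation on a half-line to cover the tail of the initial datum.
\item The strictness absorbs the resulting errors and the nonlinear terms, so the comparison
principle applies directly to the nonlinear system.
\end{itemize}

Several ingredients are borrowed. Trapping a solution near a front between sub- and
supersolutions goes back to Fife and McLeod \cite{FM}, and was applied to \eqref{eq:main} by
Alhasanat and Ou \cite{AOstab}. The derivative of the front serves as a comparison function in the
spectral lemmas of \cite{LHF,FH}, and the link between its slow spatial decay and the rate
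$t^{-3/2}$ is central to \cite{FHkpp,FH}. Matching a pulled front to a dipole is the idea of Ebert
and van Saarloos \cite{EvS}. Closest to our construction are the barriers with diffusive tails that
were built for scalar equations by Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} and by An,
Henderson and Ryzhik \cite{AHR}, in order to locate the front and to estimate convergence to it.
What we add is the way the pieces fit together. Starting from a strict stationary supersolution,
we only have to correct the linear part of one component, so the coupling and the unequal
diffusivities cause no difficulty. Unlike the resolvent methods, the argument requires an order
structure.

Section~\ref{sec:prelim} fixes notation and records the comparison principle and the asymptotics
of the front. The stationary and time-dependent supersolutions are built in
Sections~\ref{sec:stat} and~\ref{sec:time}, and Theorem~\ref{thm:main} is proved in
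Section~\ref{sec:nl}. The Appendix proves the asymptotics, which \cite{FH} quotes from the
literature. Thus only the existence of the front and \eqref{eq:mono} are taken as known about it.

\section{Preliminaries}\label{sec:prelim}

Inequalities and absolute values of vectors are understood componentwise. In the variables
$\bu=(u,w)$ with $w=1-v$, system \eqref{eq:TW} reads
\begin{equation}\label{eq:coop}
\bu_t=D\bu_{xx}+2\gamma\bu_x+F(\bu),\qquad
F(u,w):=\big(u(\gamma^2-u+aw),\ r(1-w)(bu-w)\big),
\end{equation}
where $D=\mathrm{diag}(1,\sigma)$. The front becomes $\bU=(U,W)$ with $W=1-V$, and the
linearization about it is
\[
\cL=\begin{pmatrix}(\partial_x+\gamma)^2-2U+aW & aU\\
rbV & \sigma\partial_x^2+2\gamma\partial_x-r(1+bU-2W)\end{pmatrix}.
\]
By translation invariance and \eqref{eq:mono}, the function $\Phi:=-\bU'$ satisfies $\cL\Phi=0$ and
$\Phi>0$. For a scalar function $f(t,x)$ we write $[f]:=(e^{-\gamma x}f,\,0)$. Then
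\begin{equation}\label{eq:id}
(\partial_t-\cL)[f]=e^{-\gamma x}\big(f_t-f_{xx}+(2U-aW)f,\ -rbVf\big).
\end{equation}
We measure barriers against the function $m$ and errors against the vector $\bg$, where
\[
m(x):=(1+|x|)\,\omega(x),\qquad
\bg(x):=\begin{cases}\big(m(x),\,m(x)\big), & x<1,\\ \big(e^{-3\gamma x/2},\,m(x)\big), & x\geq1.\end{cases}
\]
Note that $m$ is bounded and that $(m^2,m^2)\leq C\bg$.

\begin{lem}\label{lem:front}
We have $\Phi\leq C(m,m)$ on $\R$ and $\bU\leq C(m,m)$ on $[0,\infty)$. Moreover, there are
$\beta>0$ and $\beta_1\in\R$ such that
$e^{\gamma x}\Phi_1(x)=\gamma\beta x+\beta_1+\cO(e^{-\gamma x/2})$ as $x\to+\infty$.
\end{lem}

This is the familiar $xe^{-\gamma x}$ decay of a pulled front; see the Appendix.

Call a function of $(t,x)$ \emph{regular} if it is bounded, is $C^1$ in $t$ and $C^2$ in $x$ for
$t>0$, and attains its initial value in $L^1_{\rm loc}(\R)$. The square $[0,1]^2$ is invariant for
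\eqref{eq:coop}. Hence, by standard parabolic theory, every measurable datum with values in
$[0,1]^2$ gives a unique global regular solution with values in $[0,1]^2$. Our barriers may leave
this square, so we state the comparison principle in a form that allows it.

\begin{lem}\label{lem:comp}
Let $\bu$ be such a solution, and let $\bar\bu=(\bar u,\bar w)$ be regular with
$\bar\bu_t\geq D\bar\bu_{xx}+2\gamma\bar\bu_x+F(\bar\bu)$ and $\bar\bu(0,\cdot)\geq\bu(0,\cdot)$.
Then $\bar\bu\geq\bu$ for all $t>0$. The same holds with all three inequalities reversed.
\end{lem}

\begin{proof}
We have $F(\bar\bu)-F(\bu)=A(\bar\bu-\bu)$ with the bounded matrix
\[
A=\begin{pmatrix}\gamma^2-u-\bar u+a\bar w & au\\ rb(1-w) & r(w+\bar w-1-b\bar u)\end{pmatrix}.
\]
Its off-diagonal entries involve only $\bu$ and are nonnegative. Choose $\Lambda$ so that all
entries of $A+\Lambda I$ are nonnegative. Let $Z=e^{\Lambda t}(\bar\bu-\bu)$, or its negative in
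the reversed case, and let $n(t)=\sup_{i,x}\max\{-Z_i(t,x),0\}$. Each component of
$Z_t-DZ_{xx}-2\gamma Z_x$ is at least $-Cn(t)$. The maximum principle for the heat equation gives
$n(t)\leq C\int_0^tn$, and so $n\equiv0$.
\end{proof}

\section{The stationary supersolution}\label{sec:stat}

\begin{prop}\label{prop:stat}
There exist $\Theta\in C^2(\R,\R^2)$, $x_0\in\R$ and $\eta,C>0$ such that
\begin{itemize}
\item[(i)] $\cL\Theta\leq-4\eta\,\bg$ on $\R$;
\item[(ii)] $m/C\leq\Theta_i\leq Cm$ on $\R$, for $i=1,2$;
\item[(iii)] $e^{\gamma x}\Theta_1(x)=x-x_0+\cO(e^{-\gamma x/2})$ as $x\to+\infty$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1: strictness on the left.} Let $Y$ be smooth, with $Y_2>0$, $Y=(K_1m,m)$ for
$x\leq-1$, and $Y=(0,m)$ for $x\geq1$. As $x\to-\infty$,
\[
m^{-1}\cL Y\longrightarrow\big(K_1(\delta^2+2\gamma\delta-1)+a,\ \sigma\delta^2+2\gamma\delta-r(b-1)\big).
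\]
By \eqref{eq:delta} we can fix $K_1>0$ so that both limits are negative. For $x\geq1$ we have
$\cL Y=(aUm,\cO(m))$, and $Um\leq Cm^2$. Hence, for some $R,c,C>0$,
\begin{equation}\label{eq:Y}
\cL Y\leq-c\,\bg\ \text{ on }(-\infty,-R],\qquad \cL Y\leq C\bg\ \text{ on }[-R,\infty).
\end{equation}

\textbf{Step 2: strictness everywhere.} For $\ell\geq1$, define the positive function
$\zeta\in C^2(\R)$ by
\[
\zeta(x)=e^{2(x-\ell)}\ \text{ for }x\leq\ell,\qquad \zeta''(x)=4e^{-\gamma(x-\ell)/2}\ \text{ for }x\geq\ell .
\]
On $(-\infty,\ell]$ we have $4U\zeta\leq\zeta''$, because $U<1$. On $[\ell,\infty)$ we have
$2\leq\zeta'\leq2+8/\gamma$, so $4U\zeta/\zeta''\leq(2+8/\gamma)\,xe^{\gamma x/2}U(x)$ there. This
bound does not depend on $\ell$ and tends to zero at $+\infty$. We can therefore fix $\ell$ so that
$4U\zeta\leq\zeta''$ on $\R$. Then \eqref{eq:id} gives
\[
\cL[\zeta]\geq e^{-\gamma x}\big(\tfrac12\zeta'',\ rbV\zeta\big).
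\]
The right-hand side is positive on $\R$, and it is at least a positive multiple of $\bg$ on
$[-R,\infty)$. In view of \eqref{eq:Y}, for $K_2$ large the function $\Psi:=Y-K_2[\zeta]$ satisfies
$\cL\Psi\leq-c\,\bg$ on $\R$.

\textbf{Step 3: positivity.} Since $\delta<1<2-\gamma$, we have $e^{-\gamma x}\zeta=o(m)$ at
$-\infty$. Thus $|\Psi|\leq C(m,m)$ on $\R$, and $\Psi_1\geq K_1m/2$ on some half-line
$(-\infty,-R']$. On $[-R',\infty)$, the ratio $\Phi_1/m$ is bounded below by a positive constant,
because $\Phi_1>0$ and $\beta>0$. The same is true of $\Psi_2/m=Y_2/m$ on $\R$. Hence
$\Theta:=\Psi+K_3\Phi$ satisfies (ii) for $K_3$ large, and it satisfies (i) because $\cL\Phi=0$.

For $x\geq\ell$, the function $e^{\gamma x}\Theta_1=K_3e^{\gamma x}\Phi_1-K_2\zeta$ is affine up to
$\cO(e^{-\gamma x/2})$, and its slope is positive by (ii). Dividing $\Theta$ by this slope gives (iii).
\end{proof}

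\section{The time-dependent supersolution}\label{sec:time}

Let $z=z(x):=\max\{x-x_0,0\}$. For $T\geq1$, define
\[
S:=\lambda\,\big(\Theta-[E]\big),\qquad
\lambda(t):=\Big(1+\frac tT\Big)^{-3/2},\qquad
E(t,x):=z\Big(1-e^{-\frac{z^2}{4(t+T)}}\Big).
\]
The function $E$ is $C^2$ in $x$, since it vanishes to third order at $x_0$, and
\begin{equation}\label{eq:E}
0\leq E\leq\min\Big\{z,\frac{z^3}{4T}\Big\}.
\end{equation}
In particular, $S$ is regular and $|S_i|\leq CT^{3/2}(1+t)^{-3/2}m$ for $i=1,2$.

\begin{prop}\label{prop:S}
For all sufficiently large $T$, we have $(\partial_t-\cL)S\geq3\eta\,(1+t)^{-3/2}\bg$.
\end{prop}

\begin{proof}
The dipole $\lambda ze^{-z^2/(4(t+T))}$ solves the heat equation for $x>x_0$. Therefore
$(\partial_t-\partial_x^2)(\lambda E)=\lambda'z$ on all of $\R$. Using \eqref{eq:id}, then
\eqref{eq:E} and $|\lambda'|\leq3\lambda/(2T)$, we obtain
\begin{align*}
(\partial_t-\cL)S&=-\lambda\cL\Theta+\lambda'\big(\Theta-[z]\big)+\lambda e^{-\gamma x}E\,\big(aW-2U,\ rbV\big)\\
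&\geq\lambda\Big(4\eta\,\bg-\frac{3}{2T}\big|\Theta-[z]\big|-\frac1{2T}[Uz^3]\Big).
\end{align*}
Here $|\Theta-[z]|\leq C\bg$ by parts (ii) and (iii) of Proposition~\ref{prop:stat}, and
$[Uz^3]\leq C\bg$ by Lemma~\ref{lem:front}, with $C$ independent of $T$. Since
$\lambda(t)\geq(1+t)^{-3/2}$, the claim follows.
\end{proof}

The first component of $S(0,\cdot)$ need not dominate the datum far to the right. The next lemma
supplies the missing piece. Write $\|f\|_*:=\|f\|_{L^\infty(\R)}+\int_0^\infty x|f(x)|\,\md x$.

\begin{lem}\label{lem:H}
There is a constant $C_0$ with the following property. If $\|h_0\|_*<\infty$ and $h_0=0$ on
$(-\infty,2)$, then there is a regular function $H$ with $H(0,\cdot)=[h_0]$ and
\[
|H|\leq\frac{C_0\|h_0\|_*}{(1+t)^{3/2}}\,(m,m),\qquad
|(\partial_t-\cL)H|\leq\frac{C_0\|h_0\|_*}{(1+t)^{3/2}}\,\bg .
\]
\end{lem}

\begin{proof}
We may assume that $\|h_0\|_*=1$. With $G(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, let
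\[
h(t,x):=\int_2^\infty\big(G(t,x-y)-G(t,x+y)\big)h_0(y)\,\md y
\]
be the heat flow of the odd extension of $h_0|_{(0,\infty)}$. Then $|h|\leq1$ and $h(t,0)=0$. Since
$|G_{xx}|\leq Ct^{-3/2}$, we have $|G_x(t,x-y)-G_x(t,x+y)|\leq Cyt^{-3/2}$. Hence
$|h_x|\leq Ct^{-3/2}$ and $|h|\leq C|x|t^{-3/2}$. Also, $G_x$ is bounded on $\{t>0,\ |x|\geq1\}$,
so $|h_x|\leq C$ for $0\leq x\leq1$. Altogether,
\[
|h|\leq\frac{C(1+x)}{(1+t)^{3/2}}\ \text{ for }x\geq0,\qquad
|h_x|\leq\frac{C}{(1+t)^{3/2}}\ \text{ for }0\leq x\leq1 .
\]
Fix a smooth $\chi$ with $\chi=0$ for $x\leq0$ and $\chi=1$ for $x\geq1$, and set $H:=[\chi h]$.
The bound on $H$ is immediate. By \eqref{eq:id},
\[
(\partial_t-\cL)H=e^{-\gamma x}\big(-2\chi'h_x-\chi''h+(2U-aW)\chi h,\ -rbV\chi h\big).
\]
The terms containing $\chi'$ and $\chi''$ are supported in $[0,1]$, and $|2U-aW|\leq Cm$ for
$x\geq0$. As $(m^2,m)\leq C\bg$, the second bound follows.
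\end{proof}

\section{Nonlinear stability}\label{sec:nl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Global existence was noted in Section~\ref{sec:prelim}. Let $\varrho:=|e^{\gamma x}\Theta_1-z|$,
which decays exponentially at $+\infty$. We fix three constants, independently of the datum, in
the following order:
\begin{itemize}
\item $X\geq2$, such that $C_0\|\varrho\,\mathbf 1_{[X,\infty)}\|_*\leq\eta$;
\item $T$, such that Proposition~\ref{prop:S} holds and $e^{-\gamma x}z^3/(4T)\leq\Theta_1/2$ for
$x\leq X$, which is possible because $z=0$ for $x\leq x_0$;
\item $N\geq C_0/\eta$, such that $N\Theta\geq2(\omega,\omega)$ on $\R$.
\end{itemize}
Given $(p_0,q_0)$ satisfying \eqref{eq:small}, apply Lemma~\ref{lem:H} to
$h_0:=(N\epsilon\varrho+|p_0|)\mathbf 1_{[X,\infty)}$, and note that
$C_0\|h_0\|_*\leq2N\eta\epsilon$. Our barrier is
\[
P:=N\epsilon S+H .
\]

We first check that
\begin{equation}\label{eq:init}
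P(0,\cdot)\geq\omega\,(|p_0|,|q_0|)=|\bu(0,\cdot)-\bU|.
\end{equation}
The second component is $N\epsilon\Theta_2\geq\epsilon\omega$. For $x<X$, the first component is at
least $N\epsilon\Theta_1/2\geq\epsilon\omega$, by \eqref{eq:E} and the choice of $T$. For $x\geq X$
we have $\omega=e^{-\gamma x}$, and $E\leq z$ gives
$e^{\gamma x}P_1(0,x)\geq-N\epsilon\varrho+h_0=|p_0|$. This proves \eqref{eq:init}.

Next, Proposition~\ref{prop:S} and Lemma~\ref{lem:H} yield
\begin{equation}\label{eq:P}
(\partial_t-\cL)P\geq\frac{N\eta\epsilon}{(1+t)^{3/2}}\,\bg,\qquad
|P|\leq\frac{C\epsilon}{(1+t)^{3/2}}\,(m,m).
\end{equation}
For $\bar\bu=\bU\pm P$ we have
\[
\bar\bu_t-D\bar\bu_{xx}-2\gamma\bar\bu_x-F(\bar\bu)=\pm(\partial_t-\cL)P-\cN(P),
\]
where $\cN(P):=\big(P_1(aP_2-P_1),\ rP_2(P_2-bP_1)\big)$. Since $(m^2,m^2)\leq C\bg$, it follows
from \eqref{eq:P} that
\[
|\cN(P)|\leq\frac{C\epsilon^2}{(1+t)^3}\,\bg\leq(\partial_t-\cL)P
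\]
once $\epsilon_0$ is small enough. Thus $\bU+P$ is a supersolution of \eqref{eq:coop} and $\bU-P$
is a subsolution. By \eqref{eq:init} and Lemma~\ref{lem:comp}, we conclude that
$\omega\,(|p|,|q|)=|\bu-\bU|\leq P$ for all $t>0$. The second bound in \eqref{eq:P} is then the
assertion of the theorem.
\end{proof}

\appendix
\section{Asymptotics of the critical front}

We prove Lemma~\ref{lem:front}. The expansions are routine; compare \cite[Appendix~A]{GL}. The
inequality $\beta>0$ does need the last condition in \eqref{eq:par}: at the transition between
pulled and pushed fronts the speed is still $2\gamma$, but $\beta=0$ \cite{WXZ}.

\paragraph{Expansions.}
At $(1,1)$, the spatial exponents of the stationary form of \eqref{eq:coop} are the roots of
$\nu^2+2\gamma\nu-1$ and of $\sigma\nu^2+2\gamma\nu-r(b-1)$. Two are negative, and the other two
exceed $\delta$ by \eqref{eq:delta}. Hence $\Phi=\cO(e^{\delta x})$ at $-\infty$.

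At $(0,0)$ the linearized system is
\[
(\partial_x+\gamma)^2U=0,\qquad \sigma W''+2\gamma W'-rW+rbU=0 .
\]
At $\nu=-\gamma$, the polynomial $\sigma\nu^2+2\gamma\nu-r$ takes the value $-\kappa$, where
$\kappa:=r+(2-\sigma)\gamma^2>0$. So besides the double exponent $-\gamma$, there is one positive
exponent and one below $-\gamma$. By the stable manifold theorem \cite[Chapter~13]{CL}, $\bU$ and
$\bU'$ are $\cO(e^{-7\gamma x/8})$ at $+\infty$, and the quadratic terms are therefore
$\cO(e^{-7\gamma x/4})$. By variation of constants, $(\bU,\bU')$ differs from a decaying solution of
the linearized system by $\cO(e^{-3\gamma x/2})$. Consequently
\begin{equation}\label{eq:exp}
U=(\beta x+\beta_0)e^{-\gamma x}+\cO(e^{-3\gamma x/2}),\qquad
W=\frac{rb}{\kappa}(\beta x+\tilde\beta_0)e^{-\gamma x}+o(e^{-\gamma x}).
\end{equation}
Both expansions may be differentiated once, and $\tilde\beta_0=\beta_0$ if $\beta=0$. As $U>0$, we
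have $\beta\geq0$. It only remains to exclude $\beta=0$.

\paragraph{Positivity of $\beta$.}
Suppose that $\beta=0$, so that $\beta_0\geq0$. We slide against the front an upper solution of the
kind used to prove linear speed selection: exponential as in \cite{LLW} if $M=1$, and logistic as
in \cite{AO} if $M>1$. Set $\theta=0$ in the first case and $\theta=1$ in the second, and let
$k:=M/a>1$. The last condition in \eqref{eq:par} reads
\begin{equation}\label{eq:k}
r(b-k)\leq k(2-\sigma)\gamma^2,\qquad\text{that is,}\qquad rb/\kappa\leq k .
\end{equation}

\textbf{Step 1.} Consider the positive continuous function
\[
J:=\frac{e^{\gamma x}Q}{1-\theta Q},\qquad Q:=\max\{U,W/k\}<1 .
\]
By \eqref{eq:exp} and \eqref{eq:k}, $J(+\infty)=\beta_0$. We claim that $J(-\infty)=0$, which is
clear if $\theta=0$. If $\theta=1$, let $f=1-U$ and $\nu_\pm=-\gamma\pm\sqrt{\gamma^2+1}$. Since
$f''+2\gamma f'=U(f-aV)\leq f$, the function $e^{-\nu_-x}(f'-\nu_+f)$ is nonincreasing, and it
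vanishes at $-\infty$. Thus $f'\leq\nu_+f$, and $f(x)\geq f(0)e^{\nu_+x}$ for $x\leq0$. Finally,
$2\gamma^2=M>1$ implies $\nu_+<\gamma$, and the claim follows.

Let $s:=\sup J\in(0,\infty)$ and $\varphi:=s/(e^{\gamma x}+\theta s)$. Then $U\leq\varphi$ and
$W\leq k\varphi$, and one of these is an equality wherever $J=s$. Moreover,
\[
\varphi'=-\gamma\varphi(1-\theta\varphi),\qquad
\varphi''=\gamma^2\varphi(1-\theta\varphi)(1-2\theta\varphi).
\]

\textbf{Step 2.} Suppose that $W=k\varphi$ at some point. There we have $k\varphi<1$,
$W'=k\varphi'$ and $W''\leq k\varphi''\leq k\gamma^2\varphi(1-\theta\varphi)$. The equation for $W$,
together with $U\leq\varphi$ and \eqref{eq:k}, then gives
\[
0\leq-k(2-\sigma)\gamma^2\varphi(1-\theta\varphi)+r(b-k)\varphi(1-k\varphi)
\leq k(2-\sigma)\gamma^2(\theta-k)\varphi^2<0 .
\]
This is impossible, so $W<k\varphi$ on $\R$.

\textbf{Step 3.} We deduce that
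\[
(\partial_x+\gamma)^2\varphi=\theta\gamma^2\varphi^2(2\varphi-1)<\varphi(\varphi-aW).
\]
Indeed, if $\theta=0$, then $aW<ak\varphi=\varphi$. If $\theta=1$, then $ak=2\gamma^2$ and
$W=W\varphi+W(1-\varphi)<\varphi+k\varphi(1-\varphi)$, whence
$\varphi-aW>\gamma^2\varphi(2\varphi-1)$. Subtracting $(\partial_x+\gamma)^2U=U(U-aW)$, we find that
$y:=e^{\gamma x}(\varphi-U)\geq0$ satisfies
\begin{equation}\label{eq:y}
y''<(\varphi+U-aW)\,y\leq2se^{-\gamma x}y .
\end{equation}
A zero of $y$ would be a minimum with $y''<0$, so $y>0$. Together with Step 2, this shows that the
supremum of $J$ is not attained, and hence $s=\beta_0$. By \eqref{eq:exp}, $y$ and $y'$ then tend
to zero at $+\infty$. Integrating \eqref{eq:y} twice from $+\infty$ gives
\[
\sup_{[x,\infty)}y\leq\frac{2s}{\gamma^2}\,e^{-\gamma x}\sup_{[x,\infty)}y .
\]
For large $x$ this contradicts $y>0$. Hence $\beta>0$, and Lemma~\ref{lem:front} is proved. \qed

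\end{document}
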